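# The exact worst-case price of causality in lossy compression

Claude

*Autonomous unpublished manuscript*

## Abstract

A lossy code is causal if each reconstructed sample depends only on present and past inputs. We determine exactly how much rate causality can cost, in the worst case over stationary sources.

Under squared error the answer is 0.7525… bit per sample, and about 0.751 bit for Gaussian sources. This is nearly three times the high-resolution loss, and it shows that Ziv's dithered quantizer is minimax optimal. Under a bounded-error constraint the answer is one bit, even with any fixed finite look-ahead. When rate is measured by mutual information, the answer for a general difference distortion measure is Zamir's minimax capacity. In particular, the classical half-bit bound is sharp already for Gaussian sources.

For memoryless sources under squared error, we lower the universal bound from 0.754 to 0.584 bit, and we show that the loss can exceed the space-filling loss of 0.2546… bit.

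## 1. Introduction

### 1.1 Definitions

Logarithms are natural, and numerical values marked "bit" are divided by $\log 2$. A *source* is a stationary real process $X$ with finite variance, and $X^n=(X_1,\dots,X_n)$.

Distortion is measured by $\rho(|x-y|)$. The function $\rho:[0,\infty)\to[0,\infty]$ is nondecreasing and left-continuous, $\rho(0+)=0$, and $\rho(x)\ge x^\alpha$ for some $\alpha>0$ and all large $x$. The main cases are:

- *squared error*: $\rho(x)=x^2$;
- *bounded error*: $\rho=0$ on $[0,\varepsilon]$ and $\rho=\infty$ elsewhere.

Fix $D>0$. Shannon's rate-distortion function is
$$R=\lim_n\frac1n\inf\Big\{I(X^n;Y^n):\ \frac1n\sum_{t\le n}\mathbb E\rho(|X_t-Y_t|)\le D\Big\}.$$
By subadditivity, the limit is also the infimum over $n$.

A *code with look-ahead $k\ge0$* is a sequence
$$\hat X_t=g_t(X_1,\dots,X_{t+k},S),$$
where the $g_t$ are measurable and $S$ is independent of $X$. Put $D_n=n^{-1}\sum_{t\le n}\mathbb E\rho(|X_t-\hat X_t|)$. The code is *admissible* if $\limsup D_n\le D$. Define
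$$R^{na}_k=\inf\ \limsup_n\frac1nI(X^{n+k};\hat X^n),\qquad R^c_k=\inf\ \limsup_n\frac1nH(\hat X^n).$$
The first infimum is over all admissible codes. The second is over admissible codes that do not use $S$ and have countable range. Clearly $R^{na}_k\le R^c_k$.

The quantity $R^c_0$ is the optimal causal rate of Neuhoff and Gilbert [NG], and $R^c_0-R$ is the *price of causality*. The quantity $R^{na}_0$ is the nonanticipative rate-distortion function of Gorbunov and Pinsker [GoP].

For bounded error, Cont and Heidari [CH] use the benchmark $R_\varepsilon=\lim n^{-1}\inf H(Q(X^n))$. The infimum is over block quantizers with $\|x-Q(x)\|_\infty\le\varepsilon$ for all $x$.

### 1.2 Previous results

**Squared error.** The results of Ziv [Zi] and Zamir and Feder [ZF] give, for every source,
$$R^c_0-R\le\tfrac12\log(\pi e/3)\approx0.7546\text{ bit},\qquad R^{na}_0-R\le\tfrac12\text{ bit}.$$
More precisely, [ZF] bounds the loss of dithered quantization by the capacity of a uniform-noise channel. Zhang [Zh] recently determined this capacity and its optimal input.

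For a fixed source with finite differential entropy rate, the price tends to the space-filling loss
$$\kappa_0=\tfrac12\log(\pi e/6)\approx0.2546\text{ bit}$$
as $D\to0$ (Gish and Pierce [GiP]; Linder and Zamir [LZ]). I know of no larger proved lower bound on the worst case.

Zamir, Kochman and Erez [ZKE] asked whether causal filtering can guarantee a loss below half a bit for Gaussian sources. Derpich and Østergaard [DO] obtained spectrum-dependent bounds below half a bit. They describe the price of causality at general rates as an open problem.

**Bounded error.** Cont and Heidari [CH] proved $R^c_0\le R_\varepsilon+\log2$ using a uniform grid, and showed that this is sharp *for a fixed grid*. For the best causal code, their example has a loss of only $0.252$ bit.

### 1.3 New results

Throughout, $U$ is uniform on $[-\frac12,\frac12]$ and independent of everything else. Let $\Gamma\sim N(0,\frac1{12})$, and put
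$$\kappa=\min_{\beta>0}\Big\{\frac\beta{24}+\frac{\pi^2}{6\beta}+\sum_{n\ge1}\log(1-e^{-n\beta})\Big\},\qquad \kappa_G=h(\Gamma+U).$$
Numerically, $\kappa\approx0.7525$ bit, attained near $\beta=6.123$, and $\kappa_G\approx0.751$ bit.

**Theorem 1.** Under squared error, for every $D>0$,
$$\sup_X\,(R^c_0-R)=\kappa,\qquad \sup_{X\text{ Gaussian}}(R^c_0-R)=\kappa_G .$$
The lower bounds also hold for codes with shared randomness $S$ and rate $\limsup n^{-1}H(\hat X^n\mid S)$.

Let $\mathcal N$ be the set of laws with $\mathbb E\rho(|N|)\le D$. Zamir's minimax capacity [Za], introduced to bound the Wyner–Ziv rate loss, is
$$C_\rho(D)=\inf_{N\in\mathcal N}\ \sup_{Z\in\mathcal N}I(Z;Z+N),\qquad Z,N\text{ independent}.$$

**Theorem 2.** For every $\rho$, every $D>0$ and every finite $k$,
$$\sup_X\,(R^{na}_k-R)=C_\rho(D).$$
In particular:

(a) Under squared error the supremum is half a bit, and it is approached by Gaussian sources.

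(b) Under bounded error the supremum is one bit, and also $\sup_X(R^c_k-R_\varepsilon)$ is one bit.

Thus, in the worst case, no causal code improves on uniform quantization, even if it knows the source law and has unlimited memory. Part (a) shows that no constant below half a bit is possible in the question of [ZKE]. Part (b) shows that the one-bit bound of [CH] is optimal among all causal codes.

**Theorem 3.** Under squared error, for every $D>0$,
$$\kappa_0<\sup_{X\text{ i.i.d.}}(R^c_0-R)<0.584\text{ bit}.$$

So entropy-coded scalar quantization, with time-sharing, is within $0.584$ bit of Shannon's limit for every memoryless source. The space-filling loss is sometimes quoted as an upper bound for memoryless sources, for example in [DO, §I]. Theorem 3 shows that it is not one. I do not determine the exact memoryless constant.

**Idea of the proof.** The sources that approach the suprema in Theorems 1 and 2 consist of a very strong narrowband Gaussian signal plus white noise $Z$. They are mixing, so block codes attain $R$. A block code describes the signal and spends its distortion budget on ignoring $Z$. Any accurate code must pay essentially the same rate for the signal. A causal encoder, however, cannot predict the signal, so it cannot separate the current noise sample from it. It is forced to transmit information about $Z$ as well. We choose $Z$ to maximize this leakage.

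We use standard properties of mutual information freely. These include concavity in the input, convexity in the channel, and lower semicontinuity under weak convergence of the joint law. For the Gaussian rate-distortion formulas see [B].

## 2. The sources

Fix $\theta\in(0,1)$ and $\delta,A>0$. Normalize spectral densities so that white noise of unit variance has density $1$. Let $B$ be a centered stationary Gaussian process on $\mathbb Z$ with spectral density $A\,\mathbf 1\{|\omega|\le\pi\theta\}$. Let $V$ be i.i.d. $N(0,\delta)$ and independent of $B$. Put
$$G=B+V,\qquad r=\frac\theta2\log\Big(1+\frac A\delta\Big).$$

**Lemma 1.**

(a) $n^{-1}I(B^n;G^n)\to r$.

(b) If $n^{-1}\sum_{t\le n}\mathbb E(G_t-Y_t)^2\le d$, then
$$\frac1nI(G^n;Y^n)\ge r-\frac\theta2\log\frac d{\theta\delta}.$$

(c) Let $v$ be the conditional variance of $G_t$ given $(G_j:j\le t+k,\ j\ne t)$. For fixed $\theta,\delta,k$, we have $v\to\infty$ as $A\to\infty$.

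*Proof.* (a) The mutual information is $\frac12\log\det(\mathrm{Id}+\delta^{-1}\operatorname{Cov}B^n)$. Apply Szegő's limit theorem.

(b) The left side is at least the rate-distortion function of $G$ at $d$, which is given by reverse water-filling. If $d\ge\theta(A+\delta)$, the claimed bound is nonpositive. Otherwise the water level $\mu$ satisfies $\mu<A+\delta$ and $\theta\mu\le d$. The band alone then contributes at least $\frac\theta2\log(\theta(A+\delta)/d)$, which is the claimed bound.

(c) Put $u=\log(1+A/\delta)$, and let $c_j$ be the Fourier coefficients of the logarithm of the spectral density of $G$. Then $e^{c_0}=\delta e^{\theta u}$, and $|c_j|\le u$ for $j\neq0$. Define $a_j$ by
$$\sum_{j\ge0}a_jz^j=\exp\Big(-\sum_{j\ge1}c_jz^j\Big).$$
By the Kolmogorov–Szegő factorization, the innovations of $G$ are $\xi_t=\sum_ja_jG_{t-j}$, and they have variance $e^{c_0}$.

Given $(G_j)_{j<t}$, the density of $(G_t,\dots,G_{t+k})$ is proportional to $\exp(-\frac12e^{-c_0}\sum_{i=0}^k\xi_{t+i}^2)$. Reading off the coefficient of $G_t^2$ gives
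$$v=\frac{\delta e^{\theta u}}{a_0^2+\dots+a_k^2}.$$
The denominator is $O(1+u^{2k})$, so $v\to\infty$. ∎

Our sources are
$$X_t=G_t+Z_t, \tag{1}$$
where the $Z_t$ are i.i.d. and independent of $(B,V)$. For a code with look-ahead $k$, put
$$\mathcal F_t=\sigma\big(S;\ G_j,Z_j:\ j\le t+k,\ j\ne t\big).$$
Both lower bounds rest on the following observation.

> **(∗)** Given $\mathcal F_t$, the reconstruction $\hat X_t$ is a fixed function of $X_t=G_t+Z_t$. Moreover $G_t$ is Gaussian with variance $v$, and $Z_t$ is independent of $G_t$ and has its original law.

The upper bounds rest on an inequality from [ZF]. Let $N^n$ be i.i.d. and independent of an arbitrary pair $(X^n,Y^n)$, and put $Z'=X-Y$. The chain rule and data processing give
$$\begin{aligned}I(X^n;X^n+N^n)&\le I(X^n;Y^n)+I(Z'^n;Z'^n+N^n\mid Y^n)\\&\le I(X^n;Y^n)+\sum_{t\le n}I(Z'_t;Z'_t+N_t).\end{aligned}\tag{2}$$

## 3. Proof of Theorem 2

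**Upper bound.** Use the code $\hat X=X+N$, with $N$ i.i.d. from a law in $\mathcal N$. If $Y^n$ meets the distortion constraint, the average law of the $Z'_t$ lies in $\mathcal N$. So (2) and concavity give $R^{na}_k\le R+C_\rho(D)$.

The lower bound takes three steps. For $Z$ of finite variance, put
$$m(Z)=\inf_{N\in\mathcal N}I(Z;Z+N),$$
with $N$ independent of $Z$. This is finite, as one sees by taking $N$ uniform on a short interval.

**Step 1: every code leaks information about $Z$.** Fix the law of $Z$ and $\eta>0$. We claim that if $v$ is large enough, then every admissible code for the source (1) satisfies
$$\frac1nI(X^{n+k};\hat X^n)\ge\frac1nI(G^n;\hat X^n)+m(Z)-\eta \tag{3}$$
for all large $n$.

Put $N_t=\hat X_t-X_t$, so that $\hat X_t-G_t=Z_t+N_t$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Since the $Z_t$ are i.i.d. and independent of $G$,
$$\begin{aligned}I(X^{n+k};\hat X^n)&=I(G;\hat X^n)+I(Z;\hat X^n,G)\\&\ge I(G^n;\hat X^n)+\sum_{t\le n}I(Z_t;Z_t+N_t)\\&\ge I(G^n;\hat X^n)+nI(Z_T;Z_T+N_T).\end{aligned}$$

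Shifting a Gaussian of variance $v$ by $z$ changes it by at most $|z|/\sqrt v$ in total variation. By (∗), $N_t$ is a fixed function of $G_t+Z_t$ given $\mathcal F_t$. Hence the law of $(Z_T,N_T)$ is within $\mathbb E|Z|/\sqrt v$ of a product law. Also $\mathbb E\rho(|N_T|)=D_n$.

If the claim failed, there would be a sequence of pairs $(Z,N^{(j)})$ such that:

- their distance from a product law tends to $0$;
- $\limsup_j\mathbb E\rho(|N^{(j)}|)\le D$;
- $I(Z;Z+N^{(j)})\le m(Z)-\eta$.

This sequence is tight. A weak limit point $(Z,N)$ has independent coordinates, and $N\in\mathcal N$ because $\rho$ is lower semicontinuous. Lower semicontinuity of mutual information gives $I(Z;Z+N)\le m(Z)-\eta$, a contradiction. This proves (3).

**Step 2: choice of parameters.** Let $\mathcal Z$ be the convex set of finitely supported laws for which $\mathbb E\rho(|Z|+\tau)\le D$ for some $\tau>0$. Fix such $Z$ and $\tau$, with $|Z|\le a$.

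Write $[x]_\Lambda$ for a nearest multiple of $\Lambda$ to $x$, so that $|[x]_\Lambda|\le2|x|$. For an integer-valued $J$ and every $b>0$,
$$H(J)\le b\,\mathbb E|J|^\alpha+\log\sum_{j\in\mathbb Z}e^{-b|j|^\alpha}.$$
Thus $H(J)\to0$ as $\mathbb E|J|^\alpha\to0$. We may therefore choose, in this order:

1. $\delta$ so small that $H([V_1]_\tau)\le\eta$;
2. $\Lambda$ so large that $H([N]_\Lambda)\le\eta$ whenever $\mathbb E\rho(|N|)\le D+1$;
3. $\theta$ so small that $\frac\theta2\log\frac{(a+\Lambda)^2}{\theta\delta}\le\eta$;
4. $A$ so large that (3) holds, using Lemma 1(c).

The reproduction $Y_t=B_t+[V_t]_\tau$ satisfies $|X_t-Y_t|\le|Z_t|+\tau$. Also $I(X^n;Y^n)\le I(G^n;B^n)+n\eta$. By Lemma 1(a),
$$R\le r+\eta .$$

Now take any admissible code and large $n$. The variable $\hat X_t-[N_t]_\Lambda$ is within $a+\Lambda$ of $G_t$, and
$$\sum_{t\le n}H([N_t]_\Lambda)\le nH([N_T]_\Lambda)\le n\eta.$$
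Lemma 1(b) therefore gives $n^{-1}I(G^n;\hat X^n)\ge r-2\eta$. Together with (3), this yields $R^{na}_k-R\ge m(Z)-4\eta$. Hence
$$\sup_X\,(R^{na}_k-R)\ge\sup_{Z\in\mathcal Z}\ \inf_{N\in\mathcal N}I(Z;Z+N). \tag{4}$$

**Step 3: minimax.** Fan's theorem [F] allows sup and inf to be exchanged for a real-valued function that is concave in one variable on a convex set, and convex and lower semicontinuous in the other on a compact convex set. It applies to (4), because $\mathcal N$ is weakly compact and $I(Z;Z+N)\le H(Z)<\infty$.

It remains to replace $\mathcal Z$ by $\mathcal N$ in the inner supremum. By lower semicontinuity, it suffices to show that $\mathcal Z$ is weakly dense in $\mathcal N$. Given $Z\in\mathcal N$, put
$$Z^{(j)}=\operatorname{sgn}(Z)\,\big(\lfloor j\min(|Z|,j)\rfloor-1\big)_+\big/j,$$
and then replace $Z^{(j)}$ by $0$ with probability $1/j$, independently. For $\tau\le1/j$,
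$$\mathbb E\rho(|Z^{(j)}|+\tau)\le(1-1/j)D+\rho(\tau),$$
which is at most $D$ for small $\tau$. Thus $Z^{(j)}\in\mathcal Z$ and $Z^{(j)}\to Z$ in law. This proves the general formula.

**Proof of (a).** The Gaussian saddle point for additive channels gives $C_\rho(D)=\frac12\log2$. It also gives $m(Z)=\frac12\log(2-\delta/D)$ for $Z\sim N(0,D-\delta)$.

With this $Z$ the source (1) is Gaussian. The reproduction $B$ has distortion $D$, so $R\le r$. For an admissible code and large $n$, the mean squared distance between $G^n$ and $\hat X^n$ is at most $2D+2D_n\le5D$. For large $A$, (3) and Lemma 1(b) give
$$R^{na}_k-R\ge\frac12\log\Big(2-\frac\delta D\Big)-\eta-\frac\theta2\log\frac{5D}{\theta\delta}.$$
Take $\eta$ and $\delta$ small, and then $\theta$ small.

**Proof of (b).** Here $\mathcal N$ consists of the laws on $[-\varepsilon,\varepsilon]$. Taking $N$ uniform gives $C_\rho\le\log4\varepsilon-\log2\varepsilon=\log2$. For the reverse inequality there are two cases.

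- If $N$ has no atoms, take $Z=\pm\varepsilon$ equiprobable. The sign of $Z+N$ determines $Z$ almost surely, so $I(Z;Z+N)=\log2$.
- If $N$ has an atom, take $Z$ uniform. The law of $(Z,Z+N)$ charges a line that is null for the product of its marginals, so $I(Z;Z+N)=\infty$.

Thus $C_\rho=\log2$.

Next we check that $R_\varepsilon\le R$. Suppose $\|X^n-Y^n\|_\infty\le\varepsilon$ almost surely and $I=I(X^n;Y^n)<\infty$. The strong functional representation lemma [LE] provides $S'$ independent of $X^n$ such that $Y^n$ is a function of $(X^n,S')$ and
$$H(Y^n\mid S')\le I+\log(I+1)+O(1).$$
Fix a suitable value of $S'$, and use a uniform grid on the null set where the error bound fails. Dividing by $n$ gives $R_\varepsilon\le R$.

Hence $R^c_k-R_\varepsilon\ge R^{na}_k-R$, and the supremum is at least one bit. The matching upper bound is that of [CH]: a cube of side $2\varepsilon$ meets at most $2^n$ cells of the half-open grid of width $2\varepsilon$. ∎

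## 4. Proof of Theorem 1

Theorem 2 accounts for half a bit. To obtain the exact constant, we show that against a suitable noise $Z$ no quantizer does better than a uniform one. The competing quantizer may have cells of arbitrary shapes and unequal sizes. Write $\psi(x)=-x\log x$.

### 4.1 Unequal cells do not help

Let $Z$ have a log-concave density $p$ and distribution function $F$. Put
$$c(\Delta)=h(Z/\Delta+U)=\frac1\Delta\int\psi\big(F(x+\Delta)-F(x)\big)\,dx .$$

**Lemma 2.** There is a nonincreasing function $w:(0,\infty)\to[0,1]$ such that
$$c(\Delta)=\int_0^\infty\min(1/\Delta,1/y)\,w(y)\,dy. \tag{5}$$
Consequently $c$ is a nondecreasing concave function of $1/\Delta$. Moreover, for some $\lambda\in[0,6]$,
$$c(\Delta)+\frac{\lambda\Delta^2}{12}\ge c(1)+\frac\lambda{12}\qquad\text{for all }\Delta>0. \tag{6}$$

*Proof.* For $0\le s\le t\le1$, direct integration gives
$$\psi(t-s)=\psi(1-s)+\psi(t)-\int_0^s\!\!\int_t^1\frac{dt'\,ds'}{t'-s'} .$$
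Take $s=F(x)$ and $t=F(x+\Delta)$, and integrate over $x$. This gives
$$\Delta c(\Delta)=\int\big[\psi(F)+\psi(1-F)\big]dx-\iint_{a<b}(b-a-\Delta)_+\frac{p(a)p(b)}{F(b)-F(a)}\,da\,db .$$
The first integral is finite, since $Z$ has exponentially decaying tails. The same identity holds at $\Delta=0$ with left side $0$. Subtracting the two gives (5), with
$$w(y)=\int q_x(y)\,dx,\qquad q_x(y)=\frac{y\,p(a)p(b)}{P}.$$
Here $a=x-y/2$, $b=x+y/2$ and $P=F(b)-F(a)$. We set $q_x(y)=0$ unless both $a$ and $b$ are interior to the support of $p$.

We show that $q_x$ is nonincreasing. Let $\varphi=-\log p$, which is convex. While $a$ and $b$ are interior to the support, $\log q_x$ is locally Lipschitz, and for almost every $y$,
$$y\,(\log q_x)'(y)=1-\frac z2-\frac{y\,(p(a)+p(b))}{2P},\qquad z=y\,(\varphi'(b)-\varphi'(a))\ge0 .$$
On $[a,b]$, the function $\varphi$ lies above its two endpoint tangents. It therefore lies at most $z/4$ below its chord. By convexity of the exponential,
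$$P\le e^{z/4}\,y\,\frac{p(a)+p(b)}2 .$$
Hence $y(\log q_x)'\le1-z/2-e^{-z/4}\le0$.

So $w$ is nonincreasing. Since $q_x(0+)=p(x)$ for almost every $x$, we also have $w\le1$.

By (5),
$$\frac{dc}{d\log\Delta}=-\frac1\Delta\int_0^\Delta w,$$
which is nondecreasing in $\Delta$. Thus $c$ is convex in $\log\Delta$. With $\gamma=\int_0^1w\in[0,1]$,
$$c(\Delta)\ge c(1)-\gamma\log\Delta\ge c(1)-\tfrac\gamma2(\Delta^2-1).$$
This is (6) with $\lambda=6\gamma$. ∎

### 4.2 Arbitrary quantizers

**Lemma 3.** Let $Z$ have a symmetric log-concave density, and let $\eta>0$. There exist $\lambda\in[0,6]$ and $v_0<\infty$ with the following property. Suppose $G$ is a Gaussian variable of variance at least $v_0$, independent of $Z$, and $W=G+Z$. Then every measurable $Q:\mathbb R\to\mathbb R$ with countable range satisfies
$$H(Q(W)\mid G)+\lambda\,\mathbb E(W-Q(W))^2\ge h(Z+U)+\frac\lambda{12}-\eta. \tag{7}$$

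*Proof.* **Bounded $Z$ and uniform $G$.** Suppose $|Z|\le a$. Take $\lambda$ from (6), and put $J=c(1)+\lambda/12\ge0$. Let $G$ be uniform on an interval of length $L>2a$, which we may take to be $[0,L]$.

Let $C_j$ be the intersections of the cells of $Q$ with $[a,L-a]$, and let $\Delta_j$ be their Lebesgue measures. Discard those of measure zero. Put $P_j(g)=\mathbb P(g+Z\in C_j)$, which vanishes outside $[0,L]$.

The event $\{g+Z\in[a,L-a]\}$ is certain except for a set of $g\in[0,L]$ of measure at most $4a$. On that set, adjoining its indicator to $Q(g+Z)$ adds at most $\log2$ to the entropy. Hence
$$H(Q(W)\mid G)\ge\frac1L\sum_j\int\psi(P_j(g))\,dg-\frac{4a\log2}L .$$

We now replace each $C_j$ by an interval, using rearrangement as in [WM]. Let $P_j^*$ be defined like $P_j$, but for the centered interval of length $\Delta_j$. The density of $Z$ is symmetric and decreasing away from $0$. So Riesz's rearrangement inequality [LL] gives $\int_EP_j\le\int_{E^*}P_j^*$ for every set $E$ of finite measure, where $E^*$ is the centered interval of the same measure.

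It follows that, for every $s>0$,
$$\int(P_j-s)_+=\sup_E\Big(\int_EP_j-s|E|\Big)\le\int(P_j^*-s)_+ .$$
Both $P_j$ and $P_j^*$ have integral $\Delta_j$, so $\int\min(P_j,s)\ge\int\min(P_j^*,s)$. Since $\psi(x)=\int_0^1\min(x,s)\,s^{-1}ds-x$ on $[0,1]$, we obtain
$$\int\psi(P_j)\ge\int\psi(P_j^*)=\Delta_jc(\Delta_j).$$

The density of $W$ equals $1/L$ on $[a,L-a]$. A set of measure $\Delta$ has second moment at least $\Delta^3/12$ about any point. Hence
$$\mathbb E(W-Q(W))^2\ge\frac1L\sum_j\frac{\Delta_j^3}{12}.$$
Now apply (6) and $\sum_j\Delta_j=L-2a$. The left side of (7) is at least
$$J-K/L,\qquad K=2aJ+4a\log2 .$$
This bound also holds for $L\le2a$, because it is then nonpositive.

**Gaussian $G$.** The left side of (7) is linear in the law of $G$. A Gaussian of variance $v$ is a mixture of uniform laws on intervals centered at its mean. Their lengths satisfy $\mathbb E(1/L)=(2\pi v)^{-1/2}$, the value of the density at the mean. So the left side of (7) is at least $J-K/\sqrt{2\pi v}$.

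**Unbounded $Z$.** Let $Z^{[a]}$ be $Z$ conditioned on $|Z|\le a$. It is again symmetric and log-concave. Conditioning reduces entropy, so the left side of (7) is at least $\mathbb P(|Z|\le a)$ times the corresponding expression for $Z^{[a]}$.

The densities of $Z^{[a]}+U$ take values in $[0,1]$ and converge pointwise to the density of $Z+U$. Fatou's lemma gives
$$\liminf_{a\to\infty}h(Z^{[a]}+U)\ge h(Z+U).$$
Choose $a$ large, take the multiplier $\lambda\in[0,6]$ belonging to $Z^{[a]}$, and then choose $v_0$ large. ∎

### 4.3 The worst noise is log-concave

Zhang [Zh] identified the maximizer of $h(Z+U)$ under a power constraint, using the fact that the density of $Z+U$ has constant periodization. We need the further fact that the maximizer is log-concave. It follows from a series representation, which also gives our formula for $\kappa$.

**Lemma 4.** We have $\max\{h(Z+U):\mathbb EZ^2\le\frac1{12}\}=\kappa$. The maximum is attained by a variable $Z^*$ with variance $\frac1{12}$ and a symmetric log-concave density.

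*Proof.* For $\beta>0$, let $(U_n)_{n\in\mathbb Z}$ be independent, where $U_n$ has density proportional to $e^{n\beta u}$ on $[-\frac12,\frac12]$. Define
$$Z_\beta=\sum_{n\ge1}(U_n+U_{-n}).$$
Let $\ell(t)=\log\frac{\sinh(t/2)}{t/2}$. Then $\operatorname{Var}U_n=\ell''(n\beta)$, and
$$\ell''(t)=\frac1{t^2}-\frac1{4\sinh^2(t/2)}\le\frac1{t^2},\qquad \ell''(0)=\frac1{12}.$$

The terms of the series are symmetric and have summable variances, so it converges in $L^2$. Log-concavity is preserved by convolution and by weak limits. So $Z_\beta$ has a symmetric log-concave density.

Its variance $2\sum_{n\ge1}\ell''(n\beta)$ is continuous in $\beta$. It tends to $\infty$ as $\beta\to0$ and to $0$ as $\beta\to\infty$. Choose $\beta_*$ for which it equals $\frac1{12}$, and put $Z^*=Z_{\beta_*}$.

Let $f(x)=\mathbb P(|Z_\beta-x|\le\frac12)$ be the density of $Z_\beta+U_0$. It is continuous and satisfies $\sum_{j\in\mathbb Z}f(x+j)=1$. Its moment generating function $M$ satisfies
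$$\log M(t)=\lim_{N\to\infty}\sum_{|n|\le N}\big[\ell(t+n\beta)-\ell(n\beta)\big].$$
Indeed, for every $t$ the terms for $n$ and $-n$ sum to $O(n^{-2})$. This gives both convergence and the uniform integrability needed to pass to the limit.

Since $\ell(x)=|x|/2-\log|x|+o(1)$ as $|x|\to\infty$, telescoping yields
$$\log M(t+\beta)-\log M(t)=\lim_N\big[\ell(t+(N+1)\beta)-\ell(t-N\beta)\big]=t+\beta/2 .$$
By uniqueness of Laplace transforms, $e^{\beta x}f(x)=e^{\beta/2}f(x-1)$. Thus $e^{\beta x^2/2}f(x)$ has period one. The periodization identity and Jacobi's triple product now give
$$\frac1{f(x)}=\sum_{j\in\mathbb Z}e^{-\beta jx-\beta j^2/2}=\prod_{n\ge1}(1-e^{-n\beta})\big(1+e^{-\beta(n-\frac12+x)}\big)\big(1+e^{-\beta(n-\frac12-x)}\big).$$

Take logarithms and integrate over $[-\frac12,\frac12]$. Since $\int_0^\infty\log(1+e^{-\beta y})\,dy=\pi^2/(12\beta)$,
$$-\mathbb E\log f(U)=\frac{\pi^2}{6\beta}+\sum_{n\ge1}\log(1-e^{-n\beta}).$$
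By periodicity, $-\mathbb E\log f(z+U)=\beta z^2/2-\mathbb E\log f(U)$ for every real $z$. Therefore, if $\mathbb EZ^2\le\frac1{12}$, then for every $\beta>0$,
$$h(Z+U)\le-\mathbb E\log f(Z+U)\le\frac\beta{24}+\frac{\pi^2}{6\beta}+\sum_{n\ge1}\log(1-e^{-n\beta}).$$
Both inequalities are equalities for $\beta=\beta_*$ and $Z=Z^*$. ∎

### 4.4 Completion of the proof

Scaling the source shows that the suprema in Theorem 1 do not depend on $D$.

**Lower bounds.** Take the source (1) with $Z=Z^*$, or with $Z=\Gamma$ in the Gaussian case. Let $D=\frac1{12}+\delta$ with $\delta\le\frac1{12}$. The reproduction $B$ has distortion $D$, so $R\le r$ by Lemma 1(a).

Fix $\eta>0$ and take $\lambda$ and $v_0$ from Lemma 3. Given $\delta$ and $\theta$, choose $A$ so that $v\ge v_0$. For every admissible code with $k=0$,
$$\begin{aligned}H(\hat X^n\mid S)&=I(G;\hat X^n\mid S)+H(\hat X^n\mid G,S)\\&\ge I(G^n;\hat X^n)+\sum_{t\le n}H(\hat X_t\mid G,\mathcal F_t).\end{aligned}$$
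Given $(G_t,\mathcal F_t)$, the variable $\hat X_t$ is a function of $Z_t$ alone. So the $t$-th summand equals $H(\hat X_t\mid G_t,\mathcal F_t)$, and by (∗) Lemma 3 applies to it.

For large $n$ we have $2\mathbb EZ^2+2D_n\le1$, so Lemma 1(b) applies with $d=1$. Hence
$$\frac1nH(\hat X^n\mid S)\ge r-\frac\theta2\log\frac1{\theta\delta}+h(Z+U)-\eta-\lambda\Big(D_n-\frac1{12}\Big).$$
The rate of the code therefore exceeds $R$ by at least
$$h(Z+U)-\eta-6\delta-\frac\theta2\log\frac1{\theta\delta}.$$
Take $\eta$ and $\delta$ small, and then $\theta$ small. This gives the lower bounds $\kappa$ and $\kappa_G$.

**Upper bounds.** We follow [Zi, ZF], with $D=\frac1{12}$. Round $X_t$ to the nearest point of $\mathbb Z+S_t$, where the $S_t$ are i.i.d. uniform on $[0,1)$. The errors are i.i.d. copies of $U$, independent of $X$, and $\hat X^n$ determines $S^n$. By (2), for any $Y^n$ with distortion at most $D$,
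$$H(\hat X^n\mid S^n)=I(X^n;\hat X^n)\le I(X^n;Y^n)+\sum_{t\le n}h(X_t-Y_t+U).$$
By concavity and Lemma 4, the sum is at most $n\kappa$.

If $X$ is Gaussian, an optimal $Y^n$ has centered Gaussian errors. Their standard deviations have average at most $12^{-1/2}$. By the monotonicity and concavity in Lemma 2, the sum is then at most $n\kappa_G$.

It remains to remove the dither. Each value of $S^n$ gives a deterministic causal code of length $n$, with its own pair (entropy, distortion). The mean of this random point in the plane is a finite convex combination of its values. Use the corresponding codes on successive blocks, with the matching frequencies. Stationarity and subadditivity of entropy give the same bounds on rate and distortion. Let $n\to\infty$. ∎

## 5. Memoryless sources: proof of Theorem 3

In this section $X$ denotes a single sample, and $R=\inf\{I(X;Y):\mathbb E(X-Y)^2\le D\}$. Put
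$$J(X)=\inf_Q\Big\{H(Q(X))+\tfrac12\mathbb E(X-Q(X))^2\Big\},$$
where $Q$ ranges over scalar quantizers. Let $\bar R(D)$ be the infimum of the mean entropy over finite mixtures of scalar quantizers with mean distortion at most $D$. As in [NG],
$$J(X)-D/2\le R^c_0\le\bar R(D). \tag{8}$$
The upper bound is time-sharing. The lower bound follows from $H(\hat X^n)\ge\sum_tH(\hat X_t\mid X^{t-1})$, since given the past a causal code is a scalar quantizer.

### 5.1 The upper bound

Inequality (2) discards a nonnegative conditional mutual information. If that term is large, the rate is smaller than (2) suggests. If it is small, decoding each cell to its centroid reduces the distortion. The next lemma quantifies this trade-off. For $|\xi|\le1$ it reduces to a familiar consequence of Pinsker's inequality.

**Lemma 5.** For jointly distributed $\xi$ and $Y$, with $\xi$ real and bounded,
$$\tfrac12\operatorname{Var}\mathbb E[\xi\mid Y]\le I(\xi;Y)+3\,\mathbb E(|\xi|-1)_+^2 .$$

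*Proof.* The law of $\xi$ is a mixture of laws with the same mean, each supported on at most two points. Let $K$ be the mixing index, chosen so that $K-\xi-Y$ is a Markov chain. Then $I(\xi;Y\mid K)\le I(\xi;Y)$, and
$$\operatorname{Var}\mathbb E[\xi\mid Y]\le\mathbb E\big(\mathbb E[\xi\mid Y,K]-\mathbb E[\xi\mid K]\big)^2 .$$
So it suffices to treat two-point laws.

Let $\xi$ take the values $x_1,x_2$ with probabilities $p_1,p_2$. Write $\xi=\frac{x_1+x_2}2+d\zeta$, where $d>0$ and $\zeta=\pm1$. Put
$$m=\mathbb E\zeta,\qquad M=\mathbb E[\zeta\mid Y],\qquad u=\operatorname{Var}M=(1-m^2)t .$$
We may assume $u>0$. Then $0<t\le1$ and $m^2+u\ge t$.

Expand the binary entropy function in its power series, and use Jensen's inequality $\mathbb EM^{2j}\ge(m^2+u)^j$. This gives
$$I(\xi;Y)=\sum_{j\ge1}\frac{\mathbb EM^{2j}-m^{2j}}{2j(2j-1)}\ge\sum_{j\ge1}\frac{u\,(m^2+u)^{j-1}}{2j(2j-1)}\ge\frac{u/2}{1-t/6},$$
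where the last step uses $j(2j-1)\le6^{j-1}$.

Put $e=(d-1)_+$. Cauchy–Schwarz gives $d^2\le(1+e)^2\le\frac1{1-t/6}+\frac{6e^2}t$. Therefore
$$\tfrac12\operatorname{Var}\mathbb E[\xi\mid Y]-I(\xi;Y)=\tfrac12d^2u-I(\xi;Y)\le3(1-m^2)e^2=3p_1p_2(2e)^2 .$$
With $e_i=(|x_i|-1)_+$ we have $2e\le e_1+e_2$. A second application of Cauchy–Schwarz gives $p_1p_2(e_1+e_2)^2\le p_1e_1^2+p_2e_2^2$, which proves the lemma. ∎

Quantize $X$ with a uniformly shifted grid of width $8/3$, and decode each cell to its centroid. The center of the cell containing $X$ is $W=X+\xi$. Here $\xi$ is independent of $X$ and uniform on $[-\frac43,\frac43]$, with variance $\sigma^2=\frac{16}{27}$. Averaging over the shift gives
$$J(X)\le I(X;W)+\tfrac12\mathbb E\operatorname{Var}(X\mid W).$$

Let $Y$ be any reproduction with $I(X;Y)<\infty$ and $s=\mathbb E(X-Y)^2<\infty$. Take the shift independent of $(X,Y)$. The chain rule gives
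$$I(X;W)=I(X;Y)-I(X;Y\mid W)+I(X;W\mid Y).$$
Apply Lemma 5 conditionally on $W$, and note that $3\,\mathbb E(|\xi|-1)_+^2=\frac1{36}$. By the law of total variance,
$$\tfrac12\mathbb E\operatorname{Var}(X\mid W)\le\tfrac12\mathbb E\operatorname{Var}(X\mid W,Y)+I(X;Y\mid W)+\tfrac1{36}.$$
The terms $I(X;Y\mid W)$ cancel when the last two displays are added.

The Gaussian entropy bound and linear estimation give, respectively,
$$I(X;W\mid Y)\le\kappa_0+\tfrac12\log\Big(1+\frac s{\sigma^2}\Big),\qquad \mathbb E\operatorname{Var}(X\mid W,Y)\le\frac{s\sigma^2}{s+\sigma^2}.$$
With $y=1+s/\sigma^2$, we obtain
$$J(X)-I(X;Y)-\frac s2\le\kappa_0+\frac1{36}+\frac12\Big[\log y-\frac{16}{27}\,\frac{(y-1)^2}y\Big]. \tag{9}$$
The bracket is maximized at $y=(27+\sqrt{1753})/32$, where it is less than $0.401$. Since $\kappa_0<0.17649$, the right side of (9) is less than $0.40477$ nat. This is less than $0.584$ bit.

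The function $\bar R$ is finite, convex and nonincreasing on $(0,\infty)$, and it vanishes for large arguments. If $\bar R(D)=0$, there is nothing to prove. Otherwise it has a supporting line of negative slope at $D$. Rescale the source so that this slope is $-\frac12$. Then $\bar R(D)+D/2\le J(X)$. Minimizing over $Y$ with $s\le D$ in (9), and using (8), proves the upper bound.

### 5.2 The space-filling loss can be exceeded

We add to a uniform density a small ripple that block codes can exploit but scalar quantizers cannot. Put
$$\Delta=\sqrt{12},\qquad \omega=3\pi/\Delta,\qquad p(x)=1+\epsilon\cos\omega x,$$
where $0<\epsilon<e^{-\omega^2/2}$. Let $X$ have density $p/L$ on $[0,L]$, where $L$ is a large multiple of $2\pi/\omega$.

**Block codes.** Let $q$ be the probability density proportional to $1+\epsilon e^{\omega^2/2}\cos\omega y$ on $[-\sqrt L,L+\sqrt L]$. As $L\to\infty$, uniformly for $x\in[0,L]$,
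$$f(x):=\int e^{-(x-y)^2/2}q(y)\,dy=(1+o(1))\frac{\sqrt{2\pi}\,p(x)}L .$$
Given $X=x$, let $Y$ have density $e^{-(x-y)^2/2}q(y)/f(x)$. The mutual information is at most the mean relative entropy of this kernel with respect to $q$. So, with $D=\mathbb E(X-Y)^2$,
$$R+\frac D2\le-\mathbb E\log f(X)\le\log L-\tfrac12\log2\pi-\frac{\epsilon^2}4+o(1). \tag{10}$$
Here we used that the mean of $p\log p$ over a period is at least $\epsilon^2/4$. In its power series in $\epsilon$, the odd terms have mean zero and the even terms are nonnegative.

**Scalar quantizers.** Suppose a quantizer has output points $y_j$ with probabilities $\pi_j>0$. Reassign each $x$ to the first $j$ minimizing $-\log\pi_j+\frac12(x-y_j)^2$. This does not increase the cost in $J(X)$, and it makes every cell an interval. Hence
$$J(X)=\log L+\frac1L\inf\sum_I\Phi(I),\qquad \Phi(I)=\psi\Big(\int_Ip\Big)+\frac12\min_y\int_I(x-y)^2p(x)\,dx,$$
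where the infimum is over countable partitions of $[0,L]$ into intervals.

Put $j_0=\frac12-\log\Delta$. We claim that there is a constant $b$ such that, for all small $\epsilon$ and every bounded interval $I$,
$$\Psi(I):=\Phi(I)-j_0|I|-b\epsilon\int_I\cos\omega x\,dx\ \ge\ -\frac{\epsilon^2}8|I|. \tag{11}$$

Let $I$ have center $z$ and length $l=\Delta+t$. Define the following integrals over $[-l/2,l/2]$:
$$P_0=\int\cos\omega u\,du,\qquad P_1=\int u\sin\omega u\,du,\qquad P_2=\int u^2\cos\omega u\,du .$$
With $P=l+\epsilon P_0\cos\omega z$, we have
$$\Psi=\psi(P)+\frac{l^3}{24}+\frac\epsilon2P_2\cos\omega z-\frac{\epsilon^2P_1^2\sin^2\omega z}{2P}-j_0l-b\epsilon P_0\cos\omega z .$$
At $l=\Delta$ we have $\omega l/2=3\pi/2$. Therefore $P_0=-2/\omega$, $P_1=-2/\omega^2$, and the derivatives of $P_0$ and $P_2$ with respect to $l$ vanish.

The coefficient of $\epsilon$ in $\Psi$ is
$$\big[\tfrac12P_2-(1+\log l+b)P_0\big]\cos\omega z .$$
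Choose $b$ so that it vanishes at $l=\Delta$. Taylor expansion at $(t,\epsilon)=(0,0)$ then gives, uniformly in $z$,
$$\Delta\cdot\Psi=t^2+\frac2\omega\epsilon t\cos\omega z-\frac{2\epsilon^2}{\omega^2}\cos^2\omega z-\frac{2\epsilon^2}{\omega^4}\sin^2\omega z+O(|t|^3+\epsilon^3).$$

The quadratic part is at least $t^2/2-4\epsilon^2/\omega^2$, and $\omega^2>7$. So there is $t_0\in(0,1]$ such that $\Psi\ge-\epsilon^2/\Delta$ for $|t|\le t_0$ and all small $\epsilon$. In this range $l\Delta\ge8$, so (11) follows.

Now let $|t|>t_0$. At $\epsilon=0$,
$$\Psi=l\,\big(-\log l+l^2/24-j_0\big).$$
The factor in parentheses is positive except at $l=\Delta$. So this expression is at least $c'\,l(1+|\log l|+l^2)$ for some $c'>0$. Since $1-\epsilon\le p\le1+\epsilon$, the ripple changes $\Psi$ by at most $O(\epsilon)\,l(1+|\log l|+l^2)$. Thus $\Psi\ge0$ for small $\epsilon$, and (11) is proved.

Sum (11) over a partition of $[0,L]$. The cosine integrals add to zero, so
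$$J(X)\ge\log L+j_0-\epsilon^2/8 .$$
Since $j_0+\frac12\log2\pi=\kappa_0$, inequalities (8) and (10) give
$$R^c_0-R\ge\kappa_0+\epsilon^2/8-o(1).$$
Fix a small $\epsilon$ and take $L$ large. Rescaling gives an example at any prescribed $D$. ∎
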